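# The exact linear rate and the sharp step-size limit of NAG and FISTA without knowledge of the strong convexity modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Shi and Yuan proved that Nesterov's method (NAG) and FISTA, with momentum $(k-1)/(k+r)$ and step $s<1/L$, converge linearly on $\mu$-strongly convex problems. We determine the exact rate. For $s\le 1/L$, the classical $O(1/k^2)$ bound can be multiplied by $(1-\mu s)^{k+1}$ at every iteration, and the worst-case error has exact order $k^{-(r+1)}(1-\mu s)^k$. For NAG we find the exact order for every $s<4/(3L)$. We also prove that FISTA converges linearly for every $s<4/(3L)$, assuming only quadratic growth at a unique minimizer. The constant $4/3$ is sharp.

## 1. Setting and previous results

Let $F=f+g$ on $\mathbb R^d$. Here $f$ is convex and $L$-smooth (its gradient is $L$-Lipschitz), and $g$ is proper, closed and convex. Let $x^\star$ be a minimizer and $F^\star=F(x^\star)$. Put
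$$T(y)=\operatorname{prox}_{sg}\big(y-s\nabla f(y)\big),\qquad G_s(y)=\frac{y-T(y)}{s}.$$
FISTA [2] is the iteration
$$y_0=x_0,\qquad x_{k}=T(y_{k-1}),\qquad y_k=x_k+\beta_k(x_k-x_{k-1})\qquad(k\ge1).$$
NAG [1] is the case $g=0$. The classical momentum rules do not use $\mu$. They have the form
$$\beta_k=\frac{t_k-1}{t_{k+1}},\qquad t_1=1,\qquad t_k\ge1,\qquad t_{k+1}^2-t_{k+1}\le t_k^2. \tag{N}$$
The *original rule* has equality in the last condition. The choice $t_k=(k+r-1)/r$ with $r\ge2$ gives $\beta_k=(k-1)/(k+r)$. For $s\le 1/L$, the classical bound is $F(x_k)-F^\star\le\|x_0-x^\star\|^2/(2st_k^2)$.

Suppose $f$ is $\mu$-strongly convex, and let $\kappa=L/\mu$. To my knowledge, the best previous bounds on the order of $F(x_k)-F^\star$ are the following (see also [5]).

| Source | Method and step | Bound |
|---|---|---|
| Li–Shi–Yuan [3] | both, $s<1/L$ | $k^{-2}\big(1+\frac{\mu s(1-Ls)}4\big)^{-k}$ |
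| Bao–Chen–Li [4] | FISTA, $s<1/L$ | $k^{-2}\big(1-\frac{\mu s(1-Ls)}3\big)^{k}$ |
| Bao–Chen–Li [4] | NAG, $s<1/L$ | $k^{-2}\big(1-\frac{\mu s(1-Ls)}{1+\max\{1/\kappa,1/8\}}\big)^{k}$ |
| Bao–Chen–Li [4] | $s=1/L$ | $\big(1-\frac1{4\kappa^2-3\kappa+1}\big)^k$ |
| Zhang–Yan [6] | NAG, $s\le1/L$ | $k^{-2}(1-\eta)^k$ for $\eta<\max\big\{\mu s(1-Ls),\frac{1-1/(2Ls)}{4\kappa+1}\big\}$ |

At $s=1/L$, the last result, from November 2026, requires $\eta<1/(8\kappa+2)$.

Under quadratic growth alone, the rates I know of for these iterations are polynomial [7, 8]. Local linear convergence is known under additional structure [9, 10].

Constant momentum $\beta<1$ is studied in [11, 12]. On quadratics, its stability range is $s<\frac{2(1+\beta)}{L(1+2\beta)}$, and this limit tends to $4/(3L)$ as $\beta\to1$. A numerical search in the smooth case found no cycles inside that range [13].

## 2. New results

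**Theorem 1 (explicit bounds).** Let $f$ be $\mu$-strongly convex with $0<\mu<L$, and let $0<s\le1/L$.

(a) Under (N), for every $k\ge1$,
$$F(x_k)-F^\star\le(1-\mu s)^{k+1}\,\frac{\|x_0-x^\star\|^2}{2s\,t_k^2},\qquad 
\|G_s(y_k)\|^2\le(1-\mu s)^{k}\,\frac{4\|x_0-x^\star\|^2}{s^2t_{k+1}^2}.$$

(b) For arbitrary $\beta_k\in[-1,1]$, we have $F(x_k)-F^\star\le(1-\mu s)^k\,(F(x_0)-F^\star)$.

In particular, standard FISTA with $s=1/L$ satisfies
$$F(x_k)-F^\star\le\frac{2L\|x_0-x^\star\|^2}{(k+1)^2}\Big(1-\frac\mu L\Big)^{k+1}.$$

The next theorem shows that the exponential factor is optimal, and it identifies the exact polynomial factor. It applies to momentum sequences with
$$\beta_1\ge0,\qquad \beta_k>0\ \ (k\ge2),\qquad \sum_k\big((1-\beta_k)^2+|\beta_{k+1}-\beta_k|\big)<\infty. \tag{M}$$
Put $B_k=\prod_{j=2}^{k-1}\beta_j$. Both standard choices satisfy (M):

- For $\beta_k=(k-1)/(k+r)$ with any $r>-1$, we have $B_k\asymp k^{-(r+1)}$.
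- For the original rule, $t_{k+1}-t_k=\frac12+O(1/k)$. Hence $\beta_k=1-3/k+O(k^{-2}\log k)$ and $B_k\asymp k^{-3}$.

Our upper bounds control the combined error
$$\mathcal M_k=s\,(F(x_k)-F^\star)+\|x_k-x^\star\|^2+s^2\|G_s(y_k)\|^2 .$$

**Theorem 2 (exact worst-case order).** Assume (M) and $0<\mu<L$. Consider either of the following classes of problems, in all dimensions, with $f$ being $\mu$-strongly convex and $L$-smooth:

- **(C)** $g$ is arbitrary and $0<s\le1/L$;
- **(S)** $g=0$ and $0<s<4/(3L)$.

Put
$$a=\max\{Ls-1,0\},\qquad R=\max\Big\{1-\mu s,\ \big(a+\sqrt{a^2+a}\big)^2\Big\}\in(0,1).$$
There are constants $C_1,C_2>0$, depending only on $\mu s$, $Ls$ and $(\beta_k)$, such that for all large $k$
$$C_1B_kR^k\ \le\ \sup\frac{s\,(F(x_k)-F^\star)}{\|x_0-x^\star\|^2}\ \le\ \sup\frac{\mathcal M_k}{\|x_0-x^\star\|^2}\ \le\ C_2B_kR^k .$$
The suprema are over the class and over $x_0\ne x^\star$.

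Thus for the algorithms of [3], and also at the endpoint $s=1/L$, the worst-case error is
$$\Theta\big(k^{-(r+1)}(1-\mu s)^k\big).$$
The lower bounds come from one-dimensional quadratics. By contrast, quadratics are not the worst case for NAG with the standard constant momentum [11].

**Theorem 3 (sharp step-size limit).** Let $f$ be convex and $L$-smooth, let $g$ be arbitrary, and suppose only that, for some $\mu>0$,
$$F(x)-F^\star\ge\tfrac\mu2\|x-x^\star\|^2\quad\text{for all }x. \tag{QG}$$
Let $0<s<4/(3L)$. There is $q<1$, depending only on $\mu s$ and $Ls$, such that for every sequence $\beta_k\to1$,
$$\mathcal M_k\le Cq^k\|x_0-x^\star\|^2\qquad(k\ge1).$$
Here $C$ depends only on $\mu s$, $Ls$ and $(\beta_k)$.

Conversely, assume (M) and take $f(x)=\frac L2x^2$, $g=0$, $x_0\neq0$. Then the iteration does not converge linearly if $s=4/(3L)$, and it diverges if $s>4/(3L)$.

The constants in Theorems 2 and 3 are not optimized. I do not determine the exact rate when $g\neq0$ and $1/L<s<4/(3L)$.

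## 3. Preliminaries

**Normalization.** Replace $f$ and $g$ by
$$s\big[f(x^\star+x)-f(x^\star)-\langle\nabla f(x^\star),x\rangle\big]\quad\text{and}\quad s\big[g(x^\star+x)-g(x^\star)+\langle\nabla f(x^\star),x\rangle\big],$$
and use step size $1$. This only translates the iterates. Since $-\nabla f(x^\star)\in\partial g(x^\star)$, we may assume from now on that
$$s=1,\qquad x^\star=0,\qquad f\ge0,\qquad g\ge0,\qquad f(0)=g(0)=0 .$$
The symbols $\mu,L$ now stand for the former $\mu s,Ls$.

Each step has the form
$$x_k=y_{k-1}-\nabla f(y_{k-1})-w_k,\qquad w_k\in\partial g(x_k).$$
The maps $T$ and $\nabla f$ are Lipschitz and vanish at $0$. Therefore
$$\|x_k\|+\|\nabla f(y_{k-1})\|+\|w_k\|\le C\|y_{k-1}\|. \tag{1}$$
In particular, for each fixed $k$ these vectors are $O(\|x_0\|)$. Also $F(x_k)\le\frac L2\|x_k\|^2+\langle w_k,x_k\rangle$. So for bounded $(\beta_k)$,
$$\mathcal M_k\le C\big(\|x_{k-1}\|^2+\|x_k\|^2+\|x_{k+1}\|^2+\|w_k\|^2\big). \tag{2}$$

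We will use the identity
$$\|A-\rho B\|^2+\rho(1-\rho)\|B\|^2=(1-\rho)\|A\|^2+\rho\|A-B\|^2. \tag{3}$$
We also need a standard change of variables, used for example in [14].

**Lemma 4.** Let $\phi$ be convex and $\ell$-smooth, with $\phi\ge0=\phi(0)$. There is a proper closed convex function $h$ with $h\ge0=h(0)$ and
$$\nabla\phi(y)\in\partial h\big(y-\nabla\phi(y)/\ell\big)\quad\text{for all }y.$$
If $\phi$ is $L$-smooth with $L<\ell$, then $h$ is $(1/L-1/\ell)^{-1}$-smooth.

*Proof.* The conjugate $\phi^*$ is $1/\ell$-strongly convex. Hence $\psi=\phi^*-\frac1{2\ell}\|\cdot\|^2$ is proper, closed and convex. Put $h=\psi^*$.

If $u=\nabla\phi(y)$, then $y\in\partial\phi^*(u)=\partial\psi(u)+u/\ell$, so $u\in\partial h(y-u/\ell)$. Taking $y=0$ gives $0\in\partial h(0)$ and $h(0)=-\psi(0)=0$. If $L<\ell$, then $\psi$ is $(1/L-1/\ell)$-strongly convex, which gives the last claim. ∎

## 4. Proof of Theorem 1

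The usual proximal-gradient inequality gains the factor $1-\mu$ only in its distance term. The following inequality gains it in the function value as well.

**Lemma 5.** Let $f$ be $\mu$-strongly convex and $1$-smooth, with $0\le\mu<1$, and put $\rho=1-\mu$. For all $x,y$,
$$F(T(y))+\frac\rho2\|T(y)-x\|^2\le\rho\Big[F(x)+\frac\rho2\|y-x\|^2\Big]. \tag{4}$$

*Proof.* The function $\phi=f-\frac\mu2\|\cdot\|^2$ is convex and $\rho$-smooth. Define
$$D(z)=\phi(z)-\phi(y)-\langle\nabla\phi(y),z-y\rangle,\qquad \psi(z)=g(z)+\phi(y)+\langle\nabla\phi(y),z-y\rangle .$$
Both functions are convex. Moreover $F=\frac\mu2\|\cdot\|^2+\psi+D$ and $0\le D(z)\le\frac\rho2\|z-y\|^2$.

Let $x^+=T(y)$ and $e=\rho y-x^+$. The optimality condition for the prox says that $e\in\partial\psi(x^+)$. Hence
$$\psi(x^+)\le\psi(\rho x)+\langle e,x^+-\rho x\rangle\le\rho\psi(x)+\mu\psi(0)+\langle e,x^+-\rho x\rangle .$$
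We apply the smoothness bound at the dilated point $x^+/\rho$ rather than at $x^+$:
$$D(x^+)\le\rho D(x^+/\rho)+\mu D(0)\le\tfrac12\|e\|^2+\mu D(0).$$
Add these two inequalities. Use $\psi(0)+D(0)=0$, $\psi(x)\le F(x)-\frac\mu2\|x\|^2$, and $e+x^+-\rho x=\rho(y-x)$. This gives
$$F(x^+)-\tfrac\mu2\|x^+\|^2\le\rho F(x)-\tfrac{\rho\mu}2\|x\|^2+\tfrac{\rho^2}2\|y-x\|^2-\tfrac12\|x^+-\rho x\|^2 .$$
By (3) with $A=x^+$ and $B=x$, this is (4). ∎

**Part (a).** For $k\ge1$, put
$$z_k=x_{k-1}+t_k(x_k-x_{k-1}),\qquad \mathcal E_k=t_k^2F(x_k)+\tfrac\rho2\|z_k\|^2 .$$
Taking $x=0$ and $y=x_0$ in (4) gives $\mathcal E_1\le\frac12\rho^2\|x_0\|^2$.

For $k\ge1$, make the classical choice $y=y_k$ and $x=(1-1/t)x_k$, where $t=t_{k+1}$. Then
$$t(y_k-x)=z_k,\qquad t(x_{k+1}-x)=z_{k+1},\qquad t^2F(x)\le(t^2-t)F(x_k)\le t_k^2F(x_k).$$
Multiplying (4) by $t^2$ gives $\mathcal E_{k+1}\le\rho\mathcal E_k$. So $\mathcal E_k\le\frac12\rho^{k+1}\|x_0\|^2$, which proves the first bound. It also gives $\|z_k\|^2\le\rho^k\|x_0\|^2$. The second bound follows from $t_{k+1}G_1(y_k)=z_k-z_{k+1}$.

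**Part (b).** Put $x_{-1}=x_0$, and take $x=x_k$, $y=y_k$ in (4). Since $\|y_k-x_k\|\le\|x_k-x_{k-1}\|$, the quantity $F(x_k)+\frac\rho2\|x_k-x_{k-1}\|^2$ contracts by the factor $\rho$ at every step. ∎

## 5. Proof of Theorem 2

In this section, constants depend only on $\mu$, $L$ and $(\beta_k)$.

We first remove the damping by a discrete Liouville rescaling. Put
$$b_k=\sqrt{\beta_k},\qquad \varepsilon_k=1-b_k,\qquad \eta_k=\varepsilon_k^2+|\varepsilon_k-\varepsilon_{k-1}|,\qquad X_k=\frac{x_k}{\sqrt{B_k}} .$$
By (M), $\sum\eta_k<\infty$. For $k\ge3$,
$$\frac{y_k}{\sqrt{B_{k+1}}}=\Big(b_k+\frac1{b_k}\Big)X_k-\frac{b_k}{b_{k-1}}X_{k-1}=\big(2+O(\eta_k)\big)X_k-\big(1+O(\eta_k)\big)X_{k-1}. \tag{5}$$

### 5.1 Upper bound

Put $\rho=R$, $\sigma=\sqrt R$ and $\phi=f-\frac{1-\rho}2\|\cdot\|^2$. Since $1-\rho\le\mu$, the function $\phi$ is convex, and $\phi\ge0=\phi(0)$. Define
$$\delta=0\ \text{ in case (C)},\qquad \delta=\frac1{2(1+\sigma)}\ \text{ in case (S)},\qquad \ell=\frac\rho{1-\delta}.$$

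The function $\phi$ is $(\rho+a)$-smooth, and we claim that $\rho+a\le\ell$. In case (C), $a=0$ and $\ell=\rho$. In case (S), $\sigma\ge a+\sqrt{a^2+a}$ gives $\sigma^2\ge a(2\sigma+1)$. Hence $\rho+a\le\rho+\rho/(2\sigma+1)=\ell$.

Take $h$ from Lemma 4, and put $u_k=\nabla\phi(y_{k-1})$ and $p_k=y_{k-1}-u_k/\ell$. Then
$$x_k=\rho y_{k-1}-u_k-w_k,\qquad \rho p_k=x_k+w_k+\delta u_k,\qquad u_k\in\partial h(p_k).$$
Define the rescaled quantities
$$U_k=\frac{u_k}{\sqrt{B_k}},\qquad W_k=\frac{w_k}{\sqrt{B_k}},\qquad Z_k=\frac{\rho p_k}{\sqrt{B_k}}=X_k+W_k+\delta U_k,$$
$$N_k=\|X_k\|+\|X_{k-1}\|+\|U_k\|+\|W_k\| .$$
By (1), $N_{k+1}=O(N_k)$. By (5),
$$X_{k+1}=\rho(2X_k-X_{k-1})-U_{k+1}-W_{k+1}+O(\eta_kN_k). \tag{6}$$

**The basic energy.** Let $H_k=\frac12Q_k+\Pi_k$, where
$$Q_k=(1-\rho)\|X_k\|^2+\rho\|X_k-X_{k-1}\|^2,\qquad \Pi_k=\frac{g(x_k)+\rho h(p_k)}{B_k}.$$
Convexity gives $0\le\Pi_k\le\langle W_k,X_k\rangle+\langle U_k,Z_k\rangle=O(N_k^2)$.

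By (3), $Q_{k+1}-\rho Q_k=\|X_{k+1}-\rho X_k\|^2-\|\rho(X_k-X_{k-1})\|^2$. So (6) gives
$$\tfrac12(Q_{k+1}-\rho Q_k)=-\langle U_{k+1}+W_{k+1},X_{k+1}-\rho X_k\rangle-\tfrac12\|U_{k+1}+W_{k+1}\|^2+O(\eta_kN_k^2). \tag{7}$$

Take $k$ so large that $\rho\beta_k\le1$. Then $g(\rho\beta_kx_k)\le\rho\beta_k\,g(x_k)$, and therefore
$$g(x_{k+1})-\rho\beta_k\,g(x_k)\le\langle w_{k+1},x_{k+1}-\rho\beta_kx_k\rangle .$$
This is a time-varying form of the weighted off-by-one inequality of [15]. The same inequality holds with $(h,p,u)$ in place of $(g,x,w)$. Dividing by $B_{k+1}=\beta_kB_k$, we obtain
$$\Pi_{k+1}-\rho\Pi_k\le\langle W_{k+1},X_{k+1}-\rho b_kX_k\rangle+\langle U_{k+1},Z_{k+1}-\rho b_kZ_k\rangle .$$
Add (7), and substitute $b_k=1-\varepsilon_k$ and $Z=X+W+\delta U$:
$$\begin{aligned}H_{k+1}-\rho H_k\le{}&-(\tfrac12-\delta)\|U_{k+1}\|^2-\tfrac12\|W_{k+1}\|^2-\rho\langle U_{k+1},W_k+\delta U_k\rangle\\&+\rho\varepsilon_k\big(\langle W_{k+1},X_k\rangle+\langle U_{k+1},Z_k\rangle\big)+O(\eta_kN_k^2).\end{aligned} \tag{8}$$

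The sequence $\varepsilon_k$ need not be summable, so its term must be removed. In each case we construct $V_k$ such that, for all $k\ge K=K(\mu,L,(\beta_j))$,
$$V_k\asymp N_k^2,\qquad V_{k+1}-\rho V_k\le C\eta_kN_k^2. \tag{9}$$

**Case (C).** Here $\delta=0$. Put
$$V_k=H_k+\tfrac\sigma2\|W_k\|^2+\tfrac{1-\sigma}4\|U_k\|^2 .$$
Clearly $V_k\asymp N_k^2$. Insert $-\rho\langle U_{k+1},W_k\rangle\le\frac\sigma2\|U_{k+1}\|^2+\frac{\sigma\rho}2\|W_k\|^2$ into (8). This gives
$$V_{k+1}-\rho V_k\le-\tfrac{1-\sigma}4\big(\|U_{k+1}\|^2+\|W_{k+1}\|^2\big)+C|\varepsilon_k|N_k\big(\|U_{k+1}\|+\|W_{k+1}\|\big)+C\eta_kN_k^2 .$$
Young's inequality and $\varepsilon_k^2\le\eta_k$ give (9).

**Case (S).** Here $W_k=0$ and $\frac12-\delta=\delta\sigma$. Put
$$\widetilde H_k=H_k+\tfrac{\delta\sigma}2\|U_k\|^2,\qquad S_k=U_{k+1}+\sigma U_k .$$
Then $\widetilde H_k\asymp N_k^2$, and (8) becomes
$$\widetilde H_{k+1}-\rho\widetilde H_k\le-\tfrac{\delta\sigma}2\|S_k\|^2+\rho\varepsilon_k\langle U_{k+1},Z_k\rangle+O(\eta_kN_k^2). \tag{10}$$

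The negative term controls only $S_k$. We therefore cancel the middle term using the corrector $J_k=\langle U_k,X_k+\sigma X_{k-1}\rangle$. By (6) and the definition of $S_k$,
$$\begin{aligned}J_{k+1}&=\big\langle U_{k+1},\,(2\rho+\sigma)X_k-\rho X_{k-1}+\sigma U_k-S_k\big\rangle+O(\eta_kN_k^2),\\ -\rho J_k&=\big\langle U_{k+1}-S_k,\ \sigma X_k+\rho X_{k-1}\big\rangle .\end{aligned}$$
Since $2\rho+2\sigma=\sigma/\delta$, adding these gives
$$J_{k+1}-\rho J_k=\frac\sigma\delta\langle U_{k+1},Z_k\rangle+O\big(\|S_k\|N_k+\eta_kN_k^2\big). \tag{11}$$

Put $V_k=\widetilde H_k-\delta\sigma\varepsilon_{k-1}J_k$. Since $\varepsilon_k\to0$, we have $V_k\asymp N_k^2$ for large $k$. Replacing $\varepsilon_{k-1}J_k$ by $\varepsilon_kJ_k$ costs $O(\eta_kN_k^2)$. So (10) and (11) give
$$V_{k+1}-\rho V_k\le-\tfrac{\delta\sigma}2\|S_k\|^2+C|\varepsilon_k|\,\|S_k\|N_k+C\eta_kN_k^2 .$$
Young's inequality again gives (9).

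**Conclusion.** By (9), $V_{k+1}\le\rho(1+C\eta_k)V_k$ for $k\ge K$. We have $\sum\eta_k<\infty$, and $V_K=O(\|x_0\|^2)$ by (1). Hence $N_k^2\le CR^k\|x_0\|^2$, and so
$$\|x_k\|^2+\|w_k\|^2\le CB_kR^k\|x_0\|^2 .$$
The upper bound follows from (2).

### 5.2 Lower bound

Take $d=1$, $g=0$, $x_0=1$ and $f(x)=\frac{1-\alpha}2x^2$, where $1-L\le\alpha\le1-\mu$. Then $x_{k+1}=\alpha y_k$ and $F(x_k)\ge\frac\mu2B_kX_k^2$. By (5),
$$X_{k+1}=\alpha\big[(2+O(\eta_k))X_k-(1+O(\eta_k))X_{k-1}\big]. \tag{12}$$
It suffices to find, for each large $k$, an admissible $\alpha$ for which $X_k^2$ is at least a constant times $R^k$.

**Case $R=1-\mu$.** Write $R=\cos^2\theta_0$ with $\theta_0\in(0,\pi/2)$. Let $\alpha=\cos^2\theta$, where $\theta\in I=[\theta_0,\theta']$. Since $\mu<L$, we can choose $\theta'\in(\theta_0,\pi/2)$ so that all these $\alpha$ are admissible.

The roots of $z^2-2\alpha z+\alpha$ are $z=e^{i\theta}\cos\theta$ and $\bar z$. Put
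$$\zeta_k(\theta)=z^{-k}(X_k-\bar zX_{k-1}).$$
The $X_k$ are real, so $|X_k-\bar zX_{k-1}|\asymp|X_k|+|X_{k-1}|$ uniformly on $I$. Thus (12) gives $|\zeta_{k+1}-\zeta_k|\le C\eta_k|\zeta_k|$.

Two consecutive iterates never both vanish. Otherwise the recurrence could be run backwards, using $\beta_k>0$ for $k\ge2$, to give $x_1=0$, whereas $x_1=\alpha$. So each $\zeta_k$ is continuous and nowhere zero. As $\sum\eta_k<\infty$, the $\zeta_k$ converge uniformly on $I$ to a continuous, nowhere zero function $\zeta$.

For large $k$, choose $\theta_k\in[\theta_0,\theta_0+\frac\pi{k+1}]$ such that $e^{i(k+1)\theta_k}\zeta(\theta_0)$ is purely imaginary. We have $X_k\operatorname{Im}z=\operatorname{Im}(z^{k+1}\zeta_{k+1})$ and $\zeta_{k+1}(\theta_k)\to\zeta(\theta_0)$. So at $\theta=\theta_k$,
$$|X_k|\ge\big(|\zeta(\theta_0)|-o(1)\big)\cos^{k+1}\theta_k .$$
Since $\theta_k=\theta_0+O(1/k)$, the right side is at least a constant times $R^{k/2}$.

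**Case $a>0$ and $R=\sigma^2$, where $\sigma=a+\sqrt{a^2+a}$.** Take $\alpha=-a$, so that $f=\frac L2x^2$. Since $\beta_k\ge0$, induction gives $(-1)^kx_k>0$. Thus (12) becomes
$$|X_{k+1}|=(1+O(\eta_k))\,a\,\big(2|X_k|+|X_{k-1}|\big).$$
Put $A_k=|X_k|+\frac a\sigma|X_{k-1}|>0$. Since $2a+a/\sigma=\sigma$, we get $A_{k+1}=(1+O(\eta_k))\,\sigma A_k$. Hence $A_k\asymp\sigma^k$. Also $|X_{k+1}|\asymp A_k$, so
$$x_k^2\asymp B_k\big(a+\sqrt{a^2+a}\big)^{2k}. \tag{13}$$
This proves Theorem 2. ∎

## 6. Proof of Theorem 3

The derivation of (13) is valid for every $a=L-1>0$. We have $B_k^{1/k}\to1$. The number $a+\sqrt{a^2+a}$ equals $1$ at $a=1/3$ and exceeds $1$ for $a>1/3$. This proves the converse part.

Now let $L<4/3$. Choose $c\in(0,\frac12)$ with $L<1/(1-c^2)$, and put
$$\gamma=1-c^2,\qquad \lambda=\frac c{1+c}.$$
Apply Lemma 4 with $\phi=f$ and $\ell=1/\gamma$. It gives a convex function $h\ge0=h(0)$ with Lipschitz gradient, such that $\nabla h(y-\gamma\nabla f(y))=\nabla f(y)$.

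### 6.1 A Lyapunov function for unit momentum

We add a variable $m$, which will be an exponential average of past subgradients of $g$. It appears only in the analysis. Such averaging is a time-domain use of Zames–Falb multipliers [16]. For $x\in\operatorname{dom}g$ and $m\in\operatorname{dom}g^*$, define
$$\mathcal V(x,v,m)=h(x-cv+\gamma m)+g(x)+\lambda\big[g(x)+g^*(m)-\langle x,m\rangle\big]+\mathcal Q(v,m),$$
$$\mathcal Q(v,m)=\tfrac12\|v\|^2-c\langle v,m\rangle+\tfrac\gamma2\|m\|^2 .$$
All four terms of $\mathcal V$ are nonnegative. For the bracket this is the Fenchel–Young inequality. The form $\mathcal Q$ is positive definite because $c^2<\gamma$.

**Lemma 6.** Let $y=x+v$, $u=\nabla f(y)$ and $x^+=T(y)=y-u-w$. Put
$$v^+=x^+-x,\qquad m^+=\lambda m+(1-\lambda)w,\qquad e=y-x^+,\qquad n=m^+-m .$$
Then
$$\mathcal V(x^+,v^+,m^+)\le\mathcal V(x,v,m)-\frac{1-2c}2\,\|e-(1+c)n\|^2-c(1+c)\|n\|^2 .$$

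*Proof.* We have
$$w\in\partial g(x^+),\qquad e=u+w,\qquad v=v^++e,\qquad w=m^++cn=m+(1+c)n .$$
Let $P=x-cv+\gamma m$ and $P^+=x^+-cv^++\gamma m^+$. Let $p=y-\gamma u=x^++c^2e+\gamma w$. Direct substitution gives
$$P^+-P=v^++ce+\gamma n,\qquad p=P^++c(P^+-P).$$
The second identity says that $P^+=\lambda P+(1-\lambda)p$. Since $u=\nabla h(p)$, convexity gives
$$h(P^+)-h(P)\le(1-\lambda)\big(h(p)-h(P)\big)\le(1-\lambda)\langle u,p-P\rangle=\langle u,P^+-P\rangle .$$
The same argument with $x^+\in\partial g^*(w)$ gives $g^*(m^+)-g^*(m)\le\langle x^+,n\rangle$. Moreover,
$$g(x^+)-g(x)\le\langle w,v^+\rangle,\qquad \langle x^+,m^+\rangle-\langle x,m\rangle=\langle x^+,n\rangle+\langle v^+,m\rangle .$$
So the bracket in $\mathcal V$ increases by at most $\langle w-m,v^+\rangle=(1+c)\langle n,v^+\rangle$. Since $u=e-m^+-cn$, the first three terms of $\mathcal V$ together increase by at most
$$\langle e+cn,\,v^+\rangle+\langle e-m^+-cn,\ ce+\gamma n\rangle .$$
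Expanding $\mathcal Q(v,m)=\mathcal Q(v^++e,m^+-n)$ gives
$$\mathcal Q(v^+,m^+)-\mathcal Q(v,m)=-\langle e+cn,v^+\rangle+\langle m^+,ce+\gamma n\rangle-\tfrac12\|e\|^2-c\langle e,n\rangle-\tfrac\gamma2\|n\|^2 .$$
In the sum of the last two displays, the terms containing $v^+$ and $m^+$ cancel. What remains is
$$-\tfrac{1-2c}2\|e\|^2+(1-2c)(1+c)\langle e,n\rangle-\tfrac{\gamma(1+2c)}2\|n\|^2 .$$
Completing the square gives the claim. ∎

### 6.2 Linear convergence

Until the last paragraph, constants depend only on $\mu$ and $L$. Put $m_0=0$ and, for $k\ge1$,
$$m_k=\lambda m_{k-1}+(1-\lambda)w_k,\qquad v_k=x_k-x_{k-1},\qquad e_k=y_{k-1}-x_k,$$
$$V_k=\mathcal V(x_k,v_k,m_k),\qquad \Delta_k=\|e_k\|^2+\|m_k-m_{k-1}\|^2 .$$
We have $g^*(0)=0$ and $0\le g^*(w_k)\le\langle w_k,x_k\rangle$. Therefore
$$g^*(m_k)\le\lambda g^*(m_{k-1})+\langle w_k,x_k\rangle . \tag{14}$$
In particular $V_k$ is finite.

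**Descent.** Since $h\ge0$ has Lipschitz gradient, $\|\nabla h\|^2\le Ch$. Also $\|v\|^2+\|m\|^2\le C\,\mathcal V(x,v,m)$. Replacing $v$ by $\beta v$ moves the argument of $h$ by $c(1-\beta)v$. So the quadratic upper bound for $h$ and the expansion of $\mathcal Q$ give
$$\mathcal V(x,\beta v,m)\le(1+C|1-\beta|)\,\mathcal V(x,v,m)\qquad\text{for }|1-\beta|\le1 .$$
Apply Lemma 6 to $(x_k,\beta_kv_k,m_k)$. Because $0<c<\frac12$, the form subtracted there is positive definite in $(e,n)$. Hence, for some $c_0>0$ and all large $k$,
$$V_{k+1}+c_0\Delta_{k+1}\le(1+C|1-\beta_k|)\,V_k . \tag{15}$$

**The decrease controls the energy.** The vector $\nabla f(x_k)+w_k=e_k+\nabla f(x_k)-\nabla f(y_{k-1})$ lies in $\partial F(x_k)$ and has norm at most $(1+L)\|e_k\|$. By (QG) and convexity,
$$\tfrac\mu2\|x_k\|^2\le F(x_k)\le(1+L)\|e_k\|\,\|x_k\| .$$
So $x_k$ and $y_{k-1}=x_k+e_k$ are $O(\|e_k\|)$. By (1) and $m_k=w_k-c(m_k-m_{k-1})$,
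$$\|x_k\|^2+\|w_k\|^2+\|m_k\|^2\le C\Delta_k . \tag{16}$$

For $k\ge2$ it follows that $\|v_k\|^2\le C(\Delta_k+\Delta_{k-1})$. Since $h\le C\|\cdot\|^2$ and $g(x_k)\le\langle w_k,x_k\rangle$, we get
$$V_k\le\lambda g^*(m_k)+C(\Delta_k+\Delta_{k-1}).$$
The definition of $\mathcal V$ and (16) also give
$$\lambda g^*(m_{k-1})\le V_{k-1}+\lambda\langle x_{k-1},m_{k-1}\rangle\le V_{k-1}+C\Delta_{k-1}.$$
Combining these two bounds with (14), we find a constant $M=M(\mu,L)$ such that
$$V_k\le\lambda V_{k-1}+Mc_0(\Delta_k+\Delta_{k-1}). \tag{17}$$

**Conclusion.** By (15) and $\beta_k\to1$,
$$V_{k-1}\le(1+o(1))V_{k-2},\qquad c_0(\Delta_k+\Delta_{k-1})\le(1+o(1))V_{k-2}-V_k .$$
Substituting into (17) gives $(1+M)V_k\le(\lambda+M+o(1))V_{k-2}$.

Fix $q\in(0,1)$ with $q^2>(\lambda+M)/(1+M)$. It depends only on $\mu$ and $L$. Then $V_k\le q^2V_{k-2}$ beyond an index that depends only on $\mu$, $L$ and $(\beta_k)$. The earlier values of $V_k$ and $\Delta_k$ are $O(\|x_0\|^2)$ by (1) and (14). Hence $V_k=O(q^k\|x_0\|^2)$. By (15), the same bound holds for $\Delta_k$. Finally, (16) and (2) give $\mathcal M_k=O(q^k\|x_0\|^2)$. ∎

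**Remark.** The proof uses (QG) only at the iterates. If $s\le1/L$ and $|\beta_k|\le1$, then Lemma 5 with $\mu=0$ gives $F(x_k)\le F(x_0)$, as in the proof of Theorem 1(b). In that case it suffices to assume (QG) on the initial sublevel set.
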